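\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\numberwithin{thm}{section}
\def\pf{\noindent\emph{Proof: }}
\def\stop{\hfill$\square$}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Mod}{\mathcal M}
\newcommand{\lie}{\mathfrak g}
\newcommand{\D}{\mathbf D}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Def}{Def}

\title{An obstruction to symplectic structures on closed orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the fixed set of a symplectomorphism of prime order $p$ of a closed $2n$-manifold is a surface. We prove that a fixed sphere of least area has Chern number at most $2n$, or $2n+2$ if $p=2$. It follows that the existence $h$-principle for symplectic forms fails on closed orbifolds of every even dimension at least six, even when there is no four dimensional stratum. In each of these dimensions we construct a periodic diffeomorphism of a projective manifold which fixes only two-spheres, preserves the K\"ahler class and an almost complex structure homotopic to the integrable one, and preserves no symplectic form.
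\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new necessary condition for a closed orbifold $X/\Gamma$ to be symplectic. We use it to give a negative answer to the orbifold version of the existence problem for symplectic forms in dimensions above four.

A closed symplectic $2n$-manifold has an almost complex structure and a degree two class with positive $n$th power. The existence problem asks whether every such pair comes from a symplectic form; see \cite[Chapter 14]{MS} and \cite{El}. Gromov's $h$-principle \cite{Gr} solves the problem for open manifolds, and Eliashberg and Murphy show in \cite{EM} that for $n\geq3$ it is enough to allow one conical singularity. Taubes found further obstructions for $n=2$ in \cite{Ta}. For $n\geq 3$ no further obstruction is known; see \cite{Gh} for a recent account. For a global quotient, the corresponding topological data are as follows.

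\begin{defn}\label{formal}
Let a finite group $\Gamma$ act smoothly on a closed manifold $X$. A formal symplectic structure on $X/\Gamma$ consists of an invariant almost complex structure $J$ and an invariant class $w\in H^2(X;\mathbb R)$, so that
\[\int_F w^{k}>0\]
for each $2k$-dimensional component $F$ of the fixed set of each subgroup of $\Gamma$. Here $F$ is oriented by $J$, and the trivial subgroup is included.

Say that $(J,w)$ is realized if there is an invariant symplectic form $\omega$ in the class $w$ so that $J$ is homotopic to an almost complex structure tamed by $\omega$.
\end{defn}

A formal structure can fail to be realized because of a four dimensional stratum. For instance, a rotation of the second factor of $(\#^3\CP^2)\times\CP^1$ has fixed components which are not symplectic by \cite{Ta}. The nonsymplectic actions constructed by Hajduk, Pawa\l owski and Tralle in \cite{HPT} and by Kaluba and Politarczyk in \cite{KP} are similarly detected by fixed sets which are not symplectic, and the restrictions on finite group actions found by Chen and Kwasik in \cite{CK} rest on Taubes' work in dimension four. The question is whether there is any obstruction when no stratum has dimension four. We shall show that there is. To our knowledge, it is the first such obstruction. The problem for manifolds, where $\Gamma$ is trivial, is not decided here.

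\

Section \ref{structure} describes a moduli space of holomorphic curves on which a cyclic group acts. It shows that a sum of local contributions from the fixed curves must be an algebraic integer. The construction of the equivariant Kuranishi chart needed for this is left to appendix \ref{charts}.

Section \ref{spheres} applies this to a symplectomorphism of prime order $p$ of any closed symplectic $2n$-manifold $X$. Suppose that each component of the fixed set is a surface, and that $S$ has least area among the components which are spheres. Theorem \ref{bound} on page \pageref{bound} states that
\begin{equation}\label{inequality}
\langle c_1(X),S\rangle\leq\begin{cases}2n&\text{if $p$ is odd,}\\ 2n+2&\text{if $p=2$.}\end{cases}
\end{equation}
Both bounds are attained in dimension six. For the proof, we count perturbed holomorphic maps in the class of $S$ from a fixed curve of genus two, with one point constraint. The genus is chosen so that no solution of degree zero lies in the fixed set, and this keeps invariant curves from bubbling. The curves which remain map into $S$, and their signed count is $4$.

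Section \ref{examples} shows that (\ref{inequality}) is not implied by the existence of a formal structure. For every prime $p$ and every $n\geq3$, Proposition \ref{small primes} and Theorem \ref{nonexistence} give an action of $\Z/p$ on a simply connected projective manifold $X$ of real dimension $2n$, fixing only two-spheres, with a formal symplectic structure which is not realized. For $p\geq5$, this structure becomes that of a K\"ahler form once the action is forgotten. For $p\geq 2n-1$, the orbifold $X/(\Z/p)$ has no symplectic form whatsoever.

\

The integrality argument is the one used by Atiyah and Bott in \cite{AB} to prove the conjecture of Conner and Floyd \cite{CF} that a map of odd prime power order of a closed oriented manifold of positive dimension can not have exactly one fixed point. To run it on a moduli space, we use the global Kuranishi charts of Abouzaid, McLean and Smith \cite{AMS1,AMS2} and Hirschi and Swaminathan \cite{HS}, and the approach to $K$-theoretic invariants in \cite{AMS2}. Charts equivariant under connected Hamiltonian groups were constructed by Hirschi in \cite{Hi}. Localization for finite order symmetries of the target also occurs in Floer theory, in the work of Seidel and Smith \cite{SS} and Bao, Lawson and Mak \cite{BLM}. There the normal bundle of the fixed set is assumed to be stably trivial, whereas our aim is to bound its degree.

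\section{Structure of a moduli space with a cyclic symmetry}\label{structure}

Throughout this section, $\Gamma$ is a finite cyclic group with generator $g$. If $V$ is a complex representation of $\Gamma$ with $V^\Gamma=0$, set
\[e(V):=\det(1-g^{-1}\vert V)\neq0.\]
Extend $e$ multiplicatively to virtual representations in which the trivial character has multiplicity zero.

\subsection{equivariant charts}

\begin{defn}\label{chart}
A $\Gamma$-chart for a compact $\Gamma$-space $\Mod$ consists of
\begin{itemize}
\item a compact Lie group $G$ with Lie algebra $\lie$, and a smooth $G\times\Gamma$-manifold $T$ on which $G$ acts with finite stabilizers;
\item a smooth $G\times\Gamma$-vector bundle $E$ over $T$, a continuous equivariant section $s$, and a $\Gamma$-equivariant homeomorphism $s^{-1}(0)/G\cong\Mod$;
\item complex $G\times\Gamma$-vector bundles $I^{\pm}$, and an equivariant isomorphism of real bundles
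\begin{equation}\label{stable}\tau\oplus I^-\cong E\oplus I^+,\qquad\text{where }\tau:=TT/\lie.\end{equation}
\end{itemize}
\end{defn}

Let $x\in\Mod^\Gamma$ correspond to a free $G$-orbit. Near $x$, the quotient $T/G$ is a $\Gamma$-manifold to which all our bundles descend, so there is a virtual representation $V_x:=I^+_x-I^-_x$.

\begin{defn}
Call such a point $x$ nondegenerate if it is isolated in $\Mod^\Gamma$ and the trivial character has multiplicity zero in $V_x$.
\end{defn}

Near a nondegenerate point $x$, the section $s$ restricts to a section of $E^\Gamma$ over $(T/G)^\Gamma$ with an isolated zero. The invariant part of (\ref{stable}) shows that the rank of this bundle equals the dimension of its base, and orients one relative to the other. Let $\epsilon(x)\in\Z$ be the local degree of this zero.

\begin{prop}\label{integrality}
If $\Mod$ has a $\Gamma$-chart in which every point of $\Mod^\Gamma$ is nondegenerate, then
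\[\sum_{x\in\Mod^\Gamma}\frac{\epsilon(x)}{e(V_x)}\]
is an algebraic integer.
\end{prop}

\subsection{moduli spaces of curves}

Let $M$ be a closed symplectic manifold with a tame almost complex structure, and let $\Gamma$ act on $M$ preserving both structures. Choose $y\in M^\Gamma$ and an invariant class $A\in H_2(M;\Z)$. Let $\Mod$ be the space of stable holomorphic maps $f:(C,z)\longrightarrow M$ of genus two in the class $A$, with one marked point $z$ and with $f(z)=y$. This space is compact, and $\Gamma$ acts on it by composition.

Suppose that $f\in\Mod$ has smooth domain, no automorphisms, and image in $M^\Gamma$. Linearizing the $\dbar$ equation and the constraint gives an equivariant Fredholm operator
\[\D_f:\Def(C,z)\oplus\Omega^0(f^*TM)\longrightarrow\Omega^{0,1}(f^*TM)\oplus T_yM.\]
Write $\D_f^{\C}$ for its complex linear part, and $\D_f^\Gamma$ for its restriction to invariant elements. The linear homotopy to the complex linear part orients the determinant line of $\D^\Gamma_f$. If $\D_f^\Gamma$ is invertible, this line is also canonically trivial, and comparing the two orientations gives $\sign\D_f^\Gamma=\pm1$. This is the usual sign of $f$ as a regular curve in $M^\Gamma$.

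\begin{thm}\label{chart theorem}
The space $\Mod$ has a $\Gamma$-chart with the following property. Each $f$ as above with $\D_f^\Gamma$ invertible is a nondegenerate fixed point, and
\[\epsilon(f)=\sign\D_f^\Gamma,\qquad V_f=\ind\D_f^{\C}.\]
\end{thm}

Theorem \ref{chart theorem} is proved in appendix \ref{charts}.

\subsection{proof of Proposition \ref{integrality}}

Replace $T$ by the total space of $E$, replace $E$ by the pullback of $E\oplus E=E\otimes\C$, and add the tautological section to $s$. This changes none of $\Mod$, $V_x$ or $\epsilon(x)$, so we may assume that $E$ is complex. Then (\ref{stable}) is an equivariant stable complex structure on $\tau$.

Use $K$-theory with compact supports. The bundle $\tau$ can be identified with the bundle of covectors annihilating the $G$-orbits, so an element of $K_{G\times\Gamma}(\tau)$ is a transversally elliptic symbol. The $G$-invariant part of its index is an element of the representation ring $R(\Gamma)$. Composing with the Thom isomorphism gives an $R(\Gamma)$-linear map
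\[\pi_!:K_{G\times\Gamma}(T)\longrightarrow R(\Gamma).\]
Suppose that $U\subset T$ is an invariant open set on which $G$ acts freely. By the excision and free action properties of the index, the restriction of $\pi_!$ to $K_{G\times\Gamma}(U)=K_\Gamma(U/G)$ is the ordinary pushforward for the stably complex $\Gamma$-manifold $U/G$. For these facts, see \cite[Lectures 2 and 3]{At} and \cite[Section 2.3]{AMS2}.

Choose disjoint small invariant balls $U_x/G$ around the finitely many points $x\in\Mod^\Gamma$, and let $U$ be the union of the $U_x$. Every point of the compact set $(s^{-1}(0)\setminus U)/G$ has a proper stabilizer in $\Gamma$, so some nontrivial character is trivial on that stabilizer. Averaging a bump function gives a continuous equivariant map from $T/G$ to this character which is nonzero at the point. By taking finitely many of these maps, we obtain a representation $R$ with $R^\Gamma=0$ and a $G$-invariant, $\Gamma$-equivariant map
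\[\phi:T\longrightarrow R\]
which has no zeros on $s^{-1}(0)\setminus U$.

Let $\kappa$ and $\kappa'$ be the classes in $K_{G\times\Gamma}(T)$ of the Koszul complexes of $(E,s)$ and $(E\oplus R,(s,\phi))$. Scaling $\phi$ to zero shows that $\kappa'=\kappa\cdot\sum_i(-1)^i\Lambda^iR^*$. Therefore
\begin{equation}\label{global}(\pi_!\kappa')(g)=e(R)\,(\pi_!\kappa)(g).\end{equation}

The class $\kappa'$ is compactly supported in $U$, so the left hand side can be computed by the Atiyah--Segal fixed point formula \cite{AS} on the balls $U_x/G$. On the fixed set of such a ball, $\phi$ vanishes, and $s$ is a section of $E^\Gamma$ with a single zero, of degree $\epsilon(x)$. Write $E'_x$ for the sum of the nontrivial characters in $E_x$. The restriction of $\kappa'$ to the fixed set is the Koszul class of this section of $E^\Gamma$, multiplied by $\sum_i(-1)^i\Lambda^i(E'_x\oplus R)^*$. By (\ref{stable}), the normal representation of the fixed set is stably $E'_x+V_x$. Hence
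\[(\pi_!\kappa')(g)=\sum_x\epsilon(x)\frac{e(E'_x)e(R)}{e(E'_x)e(V_x)}.\]
Comparing with (\ref{global}) and dividing by $e(R)$, we find that our sum is $(\pi_!\kappa)(g)$. This is the value of a virtual character of a finite group, so it is an algebraic integer.
\stop

\section{Bounding the Chern number of a fixed sphere}\label{spheres}

Let $g$ be a symplectomorphism of finite order $q$ of a closed symplectic manifold $(X,\omega)$ of dimension $2n$. Put $\Gamma=\langle g\rangle$ and $\zeta=e^{2\pi i/q}$, and choose an invariant compatible almost complex structure $J$. The components of $X^\Gamma$ are almost complex submanifolds, and we orient them by $\omega$.

\begin{thm}\label{bound}
Suppose that every component of $X^\Gamma$ is a surface, and that at least one is a sphere. Let $S$ have least area among the spheres. Let $r_a$ and $d_a$ be the rank and degree of the summand $N_a$ of its normal bundle on which $g$ acts by $\zeta^a$. Then
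\begin{equation}\label{number}4\prod_{a=1}^{q-1}(1-\zeta^{-a})^{2r_a-d_a}\end{equation}
is an algebraic integer. In particular, if $q$ is a prime $p$, then inequality (\ref{inequality}) holds.
\end{thm}

\subsection{The moduli space of sections}

Fix a Riemann surface $(\Sigma,j)$ of genus two and a point $z_0\in\Sigma$. Given a $\Gamma$-invariant section $\nu$ of $\operatorname{Hom}^{0,1}(T\Sigma,TX)$ over $\Sigma\times X$, consider the equation
\begin{equation}\label{perturbed}\dbar u(z)=\nu(z,u(z)),\qquad u:\Sigma\longrightarrow X.\end{equation}
A map solves (\ref{perturbed}) if and only if its graph in $M:=\Sigma\times X$ is holomorphic for the almost complex structure
\[(v,v')\longmapsto(jv,\ Jv'+2\nu(jv)).\]
This structure is $\Gamma$-invariant, and makes the projection to $\Sigma$ holomorphic. For small $\nu$ it is tamed by a product symplectic form.

\begin{lemma}\label{choice}
There are an arbitrarily small invariant $\nu$ and a point $x_0\in S$ with the following properties.
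\begin{enumerate}
\item Every solution of (\ref{perturbed}) with image in $X^\Gamma$ maps onto a sphere with positive degree.
\item The degree one solutions $u:\Sigma\longrightarrow S$ with $u(z_0)=x_0$ are cut out transversely as maps to $S$. They are finite in number, and their signed count is $4$.
\end{enumerate}
\end{lemma}

\pf
Over $\Sigma\times X^\Gamma$, an invariant $\nu$ takes values in $TX^\Gamma$. Conversely, any small inhomogeneous term for $X^\Gamma$ is the restriction of a small invariant $\nu$, obtained by extending and averaging. By the usual transversality argument for inhomogeneous terms \cite{RT}, we may therefore assume that all solutions in $X^\Gamma$ are regular as maps to $X^\Gamma$.

Let $u$ be a solution of degree $d$ in a component of genus $h$. The form $u^*\omega$ is bounded below by a constant times $-\lvert\dbar u\rvert^2\,d\mathrm{vol}$, so $d\geq0$ if $\nu$ is small enough. The real index of $u$ as a map to $X^\Gamma$ is
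\[2\bigl(d(2-2h)-1\bigr).\]
By regularity this is nonnegative, so $h=0$ and $d\geq1$.

Choose $x_0$ to be a regular value of evaluation at $z_0$ on the space of degree one solutions in $S$. That space is compact, because a bubble would leave behind a solution of degree at most zero. The solutions with $u(z_0)=x_0$ thus form a finite set. Their signed count is the invariant $\Phi_2(pt)$ of Ruan and Tian for degree one maps to $\CP^1$ from a fixed marked curve of genus two.

The composition law of \cite{RT} lowers the genus by one at the cost of inserting the diagonal, which for $\CP^1$ is $1\otimes pt+pt\otimes1$. Applying it twice gives
\[\Phi_2(pt)=4\,\Phi_0(pt,pt,pt,1,1)=4,\]
as exactly one degree one map takes given distinct values at three given points.
\stop

\

Fix these choices. Let $\Mod$ be the moduli space of section \ref{structure} for the target $M=\Sigma\times X$, the class $[\Sigma]+[S]$ and the point $y=(z_0,x_0)$.

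\begin{lemma}\label{fixed curves}
The points of $\Mod^\Gamma$ are exactly the graphs of the solutions in part (2) of Lemma \ref{choice}, marked at $z_0$.
\end{lemma}

\pf
Those graphs are clearly fixed. Any $f\in\Mod$ projects holomorphically to $\Sigma$ with degree one. As its domain has arithmetic genus two, one component maps isomorphically to $\Sigma$, and the others form trees of spheres in fibers. The main component is the graph of a solution $u$ of (\ref{perturbed}).

If $f$ is fixed, then $g\circ f=f\circ\psi$ for an automorphism $\psi$ of the domain. This $\psi$ preserves the main component and commutes with the projection to $\Sigma$, so it is the identity on that component. Therefore $u$ has image in $X^\Gamma$, and by Lemma \ref{choice} it maps onto a fixed sphere $S'$ with degree $d\geq1$. Now
\[\omega(S)=d\,\omega(S')+(\text{total area of the bubbles}).\]
As $S$ has least area, $d=1$ and all bubbles are constant. With only one marked point, a tree of constant bubbles is unstable, so there are no bubbles. The constraint now says that the marked point is $z_0$ and that $u(z_0)=x_0$. In particular, $S'=S$.
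\stop

\subsection{Proof of Theorem \ref{bound}}

Let $f\in\Mod^\Gamma$ be the graph of $u$. Its domain is smooth, and it has no automorphisms. The projection to $\Sigma$ puts $\D_f$ in triangular form. One diagonal block is the linearization at the identity map of $(\Sigma,z_0)$, which is complex linear and invertible. The other is the linearization of (\ref{perturbed}) together with evaluation at $z_0$, acting on sections of
\[u^*TX=u^*TS\oplus\bigoplus_a u^*N_a.\]
By Lemma \ref{choice}, $\D_f^\Gamma$ is invertible, and the sum of $\sign\D_f^\Gamma$ over $\Mod^\Gamma$ is $4$.

The complex linear part of the second block is equivariant, so it preserves the above splitting. By Riemann--Roch, its index on $u^*N_a$ is $d_a+r_a(1-2)-r_a$, where the last term comes from the constraint. Theorem \ref{chart theorem} therefore gives
\[e(V_f)=\prod_a(1-\zeta^{-a})^{d_a-2r_a}\]
for every $f\in\Mod^\Gamma$. Proposition \ref{integrality} now says that (\ref{number}) is an algebraic integer.

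Suppose that $q=p$ is prime. Each $1-\zeta^{-a}$ is a unit times $1-\zeta$, which generates the prime ideal of $\Z[\zeta]$ over $p$. The total exponent in (\ref{number}) is
\[\sum_a(2r_a-d_a)=2(n-1)-\bigl(\langle c_1(X),S\rangle-2\bigr)=2n-\langle c_1(X),S\rangle.\]
The valuation of $4$ at this prime is $0$ if $p$ is odd, and $2$ if $p=2$. This proves (\ref{inequality}).
\stop

\section{Example constructions}\label{examples}

\subsection{The case of equality}

\begin{example}\label{sharp}\end{example}
The cyclic permutation of the factors of $(\CP^1)^p$ fixes only the diagonal, which has Chern number $2p=2n$.

Let $F\subset\CP^2\times(\CP^2)^*$ be the manifold of incident pairs of a point and a line. The polarity of a smooth conic defines an involution of $F$, and the fixed pairs are the points of the conic with their tangent lines. They form a sphere of bidegree $(2,2)$, which has Chern number $8=2n+2$.

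The words `least area' can not be omitted from Theorem \ref{bound}. A fiberwise rotation of the $k$th Hirzebruch surface fixes two sections, and the larger has Chern number $k+2$.

\subsection{The primes $2$ and $3$}

We shall use the following description of almost complex structures on an oriented Riemannian six-manifold; see \cite[Section IV.9]{LM}. In this dimension, every nonzero positive spinor is pure. A nowhere zero section of the positive spinor bundle of a spin$^c$ structure therefore determines an almost complex structure inducing that spin$^c$ structure. Conversely, an orthogonal almost complex structure arises from the section $1$ of $\Lambda^{0,even}$. The spinor bundle has real rank $8$, so nowhere zero sections exist, extend from the boundary, and are unique up to homotopy.

\begin{prop}\label{small primes}
Let $p\in\{2,3\}$ and $n\geq3$. There is a holomorphic action of $\Z/p$ on a simply connected projective $n$-fold, with fixed set a union of two-spheres, and a formal symplectic structure on the quotient which is not realized.
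\end{prop}

\pf
Let $X$ be $F$ or $(\CP^1)^3$, with the action from Example \ref{sharp}, and let $S$ be the fixed sphere. The group acts with determinant $1$ on the normal bundle $N$ of $S$, so it acts trivially on the canonical bundle $K_X$ along $S$.

Consider the equivariant spinor bundle $\Lambda^{0,even}\otimes K_X^{-k}$. Its invariant part along $S$ is $(\C\oplus\Lambda^2N)\otimes K_X^{-k}$, which has real rank $4$ and so has a nowhere zero section. Extend this section invariantly to a neighborhood of $S$. The action is free elsewhere, so by working on the quotient we may extend it to a nowhere zero invariant section over $X$.

We obtain an invariant almost complex structure $J_k$ with first Chern class $(2k+1)c_1(X)$. At a point of $S$, any two nonzero invariant spinors are joined by a path of such spinors, so $J_k$ gives $S$ its usual orientation. Together with an invariant K\"ahler class, $J_k$ is thus a formal symplectic structure.

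Now take the product with $(\CP^1)^{n-3}$, rotating each factor with order $p$. The fixed components are spheres with Chern number at least $6(2k+1)$. For large $k$, a realization would contradict Theorem \ref{bound}.
\stop

\subsection{Actions which preserve no symplectic form}

\begin{thm}\label{nonexistence}
Let $n\geq3$, and let $p\geq5$ be prime. There are a simply connected projective $n$-fold with a K\"ahler class $w$, and a smooth action of $\Gamma=\Z/p$ on it, with the following properties.
\begin{enumerate}
\item The fixed set is a nonempty union of two-spheres.
\item The action is trivial on $H^2$, and preserves an almost complex structure $J$ homotopic to the integrable one. The pair $(J,w)$ is a formal symplectic structure on the quotient.
\item The pair $(J,w)$ is not realized. If $p\geq2n-1$, the action preserves no symplectic form.
\end{enumerate}
\end{thm}

The proof uses Wall's classification \cite[Theorem 5]{Wa}. A closed, oriented, simply connected spin six-manifold with torsion free homology is determined up to oriented diffeomorphism by $b_3$ and by the group $H^2$ with its symmetric trilinear form $\mu$ and linear form $p_1$. Such data occur if and only if $b_3$ is even and
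\begin{equation}\label{wall}p_1(v)\equiv4\mu(v,v,v)\pmod{24}\qquad\text{for all }v\in H^2.\end{equation}
(Wall's other condition, that $\mu(v,v,v')\equiv\mu(v,v',v')$ mod $2$, follows from (\ref{wall}).) By the index theorem, (\ref{wall}) holds on every closed spin six-manifold.

\

\pf
Fix an integer $m>\max(n,4)$. We first construct an action on a six-manifold by surgery, and then identify that manifold with a hypersurface in $\CP^1\times\CP^3$.

\begin{enumerate}
\item \emph{The local model.} Let $W$ be the disc bundle of $\mathcal O(m-1)\oplus\mathcal O(m-1)$ over $\CP^1$, and let $g$ act on fibers by $(\zeta,\zeta^2)$. The zero section has Chern number $2m$. The quotient $Y=\partial W/\Gamma$ is a lens space bundle over $\CP^1$, and
\[H^2(Y;\Z)=\Z h\oplus(\Z/p)t.\]
Here $h$ is pulled back from the positive generator for $\CP^1$, and $t$ is the class pulled back from $B\Gamma$ which corresponds to the character $\zeta$. The complex structure of $W$ descends to a collar of $Y$, where it has first Chern class $2mh+3t$. As $p$ is odd, this class is divisible by $2$, so $Y$ is spin.

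Suppose that $Z$ is a compact oriented manifold with a map to $B\Gamma$, whose boundary consists of copies of $-Y$ with the above covering. Write $\hat Z$ for the closed $\Gamma$-manifold obtained by attaching copies of $W$ to the $\Gamma$-cover of $Z$. The pair $(W,\partial W)$ has homology only in degrees $4$ and $6$, so attaching these copies does not change $H_2$ or $H^2$.

\item \emph{Closing up.} Map $Y$ to $B\Gamma\times\CP^\infty$ using the covering and the class $mh$. This target has no rational homology in odd degrees, so its fifth spin bordism group is finite. Hence for some $k\geq1$, the union of $k$ copies of $-Y$ bounds a spin manifold $Z_0$ over $B\Gamma\times\CP^\infty$. The closed spin manifold $\hat Z_0$ inherits a degree two class $\xi$. Put
\[\mu_0=\int_{\hat Z_0}\xi^3,\qquad\rho_0=\int_{\hat Z_0}p_1\,\xi.\]
Apply surgery below the middle dimension \cite[Proposition 4]{Kr} to the interior of $p$ copies of $Z_0$. We obtain a connected spin manifold $Z_1$ whose map to $B\Gamma\times\CP^\infty$ is an isomorphism on $\pi_1$ and $\pi_2$.

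\item \emph{The hypersurface.} Let $j\equiv1$ mod $(p-1)$ be a large integer, and let $K\subset\CP^1\times\CP^3$ be a smooth hypersurface of bidegree $(2p,2pj)$. By the Lefschetz theorem, $K$ is simply connected with torsion free homology, and $H:=H_2(K)$ is $\Z^2$. In terms of the two hyperplane classes,
\[c_1(K)=-2\bigl((p-1)\alpha+(pj-2)\beta\bigr).\]
In particular, $K$ is spin. The numbers $p-1$ and $pj-2$ are coprime, and $c_1(K)$ is not proportional to $w:=\alpha+\beta$. We may therefore choose $\sigma\in H$ with
\[\langle c_1(K),\sigma\rangle=2,\qquad\langle w,\sigma\rangle>0.\]

The class of $K$ is divisible by $p$, so its forms $\mu_K$ and $p_1(K)$ and its Euler characteristic are also divisible by $p$. Regard $\sigma$ as a linear form on $H^2(K)$. As $p$ is invertible mod $24$, the forms
\[\mu_K/p-\mu_0\sigma^3,\qquad p_1(K)/p-\rho_0\sigma\]
satisfy (\ref{wall}). Let $Q$ be the simply connected spin manifold with these forms, with $H_2(Q)=H$ and with $b_3=0$.

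\item \emph{Surgery.} Let $B=B\Gamma\times K(H,2)$. Map $Z_1$ to $B$ using the homomorphism $\Z\longrightarrow H$ which sends $1$ to $\sigma$, and map $Q$ to the second factor of $B$. The connected sum $Z_1\#Q$ has fundamental group $\Gamma$, and
\[\pi_2(Z_1\#Q)=\Z e_0\oplus(\Z[\Gamma]\otimes H)\longrightarrow\pi_2(B)=H\]
is onto. If $e_1,e_2$ is a basis for $H$, the kernel is generated over $\Z[\Gamma]$ by
\[e_0-1\otimes\sigma,\qquad(g-1)\otimes e_1,\qquad(g-1)\otimes e_2.\]
Represent these three classes by disjoint embedded spheres. Their normal bundles are trivial because the manifold is spin. Surgery on them gives a spin manifold $Z$ over $B$ with $\pi_1(Z)=\Gamma$ and $\pi_2(Z)=H$. As $\chi(Q)=6$, the number $\chi(Z)$ does not depend on $j$.

The manifold $\hat Z$ is simply connected and spin. Its second homology is $H$, so all its homology is torsion free. The action on $H$ is trivial, and each of the $pk$ fixed spheres represents $m\sigma$. Moreover, $\hat Z$ is bordant over $K(H,2)$ to $p$ copies of $\hat Z_0\sqcup Q$, so its forms $\mu$ and $p_1$ are those of $K$.

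\item \emph{Matching $b_3$.} The number $\chi(\hat Z)=p\chi(Z)+2pk$ is divisible by $p$ and independent of $j$. By adjunction, $\chi(K)$ is a cubic polynomial in $j$ with leading term $(2-8p)(2pj)^3$. For large $j$, the even number
\[b_3(K)-b_3(\hat Z)=\chi(\hat Z)-\chi(K)\]
therefore has the form $2pr$ with $r\geq0$. Replace $Z$ by its connected sum with $r$ copies of $S^3\times S^3$. This adds $2pr$ to $b_3(\hat Z)$, so Wall's theorem gives an oriented diffeomorphism $\hat Z\cong K$.

The cubic form of $K$ takes the value $2p\,b^2(b+3ja)$ on $a\alpha+b\beta$. An automorphism of this form sends $b$ to $\pm b$ and fixes $b+3ja$, and the minus sign does not give an integral map. Our diffeomorphism therefore induces the identity on $H$.

\item \emph{The almost complex structure.} Twist the spin structure of $Z$ by the line bundle with first Chern class pulled back from
\[\tfrac12c_1(K)+\tfrac32t\in H^2(B;\Z).\]
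On each copy of $Y$, the resulting spin$^c$ structure has first Chern class $2mh+3t$. As $H^2(Y;\Z)$ has no $2$-torsion, it agrees there with the spin$^c$ structure of the complex structure on the collar. Extending the spinor extends this complex structure to an almost complex structure on $Z$.

We obtain an invariant almost complex structure $J$ on $\hat Z=K$ with first Chern class $c_1(K)$. As $H^2(K;\Z)$ has no torsion, $J$ and the integrable structure have isomorphic spin$^c$ structures, so they are homotopic. The class $w$ is positive on $m\sigma$, so $(J,w)$ is a formal symplectic structure.

\item \emph{Nonexistence.} Form the product $K\times(\CP^1)^{n-3}$, with the product almost complex structure and a product K\"ahler class. Let $g$ act by a nontrivial rotation of order $p$ on each $\CP^1$. If $p\geq2n-1$, use the rotations by $\zeta^3,\dots,\zeta^{n-1}$. The first two parts of the theorem are now clear. Every fixed sphere has Chern number $2m>2n$, so by Theorem \ref{bound} our formal structure is not realized.

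Finally, let $p\geq2n-1$, and suppose that $\omega'$ is any invariant symplectic form. Choose an invariant compatible $J'$. Along a fixed sphere $S$, the tangent bundle splits as
\[TS\oplus L_1\oplus\dots\oplus L_{n-1},\]
where $g$ acts on the $J$-complex line bundle $L_a$ by $\zeta^a$. The degrees of the $L_a$ are $m-1,m-1,0,\dots,0$. The numbers $0,1,\dots,n-1$ are distinct up to sign mod $p$, so these summands are the real isotypic components. Therefore $J'$ preserves each of them, and equals $\pm J$ on each $L_a$. If we orient $S$ by $\omega'$, it follows that
\[\langle c_1(J'),S\rangle=2\pm(m-1)\pm(m-1)\in\{2m,\ 2,\ 4-2m\}.\]
The homology class of $S$ is divisible by $m$, and $m>4$, so only the value $2m$ is possible. This holds for every fixed sphere, which contradicts Theorem \ref{bound}.
\end{enumerate}
\stop

\appendix

\section{Construction and properties of the equivariant chart}\label{charts}

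Here we prove Theorem \ref{chart theorem} by making the choices in \cite{HS} invariant, as is done for connected groups in \cite[Section 5]{Hi}.

\subsection{The chart of Hirschi and Swaminathan}

We first recall Theorem 1.1 and Construction 3.13 of \cite{HS}, for maps with no marked point. Choose a complex connection on $TM$, and a Hermitian line bundle $L$ with a connection whose curvature is $-2\pi i$ times a taming symplectic form. For large $\ell$, the bundle
\[L_f:=(\omega_C\otimes f^*L^{3})^{\ell}\]
is very ample with vanishing $H^1$ for all our stable maps $f$. Let $N+1$ be the dimension of its space of sections, and put $\mathcal G=PGL(N+1,\C)$ and $G=PU(N+1)$.

Let $\mathcal B$ be the complex manifold of nondegenerate nodal curves $C\subset\CP^N$ of the corresponding degree and genus with $H^1(\mathcal O_C(1))=0$. A framed map is a curve $C\in\mathcal B$ with a smooth map $f:C\longrightarrow M$ in the class $A$, so that $L_f$ is topologically isomorphic to $\mathcal O_C(1)$. On a $\mathcal G$-invariant neighborhood of the holomorphic framed maps, \cite{HS} provides a continuous $\mathcal G$-equivariant map $\lambda$ to $\mathcal G/G\cong i\lie$.

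For large $k$, put
\[P:=H^0\bigl(C,\ T^{*0,1}\CP^N\otimes f^*TM\otimes\mathcal O(k)\bigr)\otimes\overline{H^0(\CP^N,\mathcal O(k))}.\]
The Hermitian metric on $\mathcal O(k)$ turns $\eta\in P$ into a form $\langle\eta\rangle\in\Omega^{0,1}(f^*TM)$. The thickening $T$ consists of framed maps together with $\eta\in P$ and $\theta\in H^1(\mathcal O_C)$ satisfying
\[\dbar f+\langle\eta\rangle=0,\qquad\exp\theta=\mathcal O_C(1)\otimes L_f^{-1}.\]
The obstruction bundle and its section are
\[E=i\lie\oplus P\oplus H^1(\mathcal O_C),\qquad s=(\lambda,\eta,\theta).\]

Near $s^{-1}(0)$, the space $T$ is a fiberwise smooth (rel-$C^\infty$) manifold over $\mathcal B$, and $E$ is a vector bundle. The fiberwise smooth structure is canonical, because it represents a moduli functor \cite{Sw}. At a zero of $s$, the vertical tangent space $T^v$ is the kernel of the surjective operator $D_f\oplus\langle\cdot\rangle$, where $D_f$ is the linearized $\dbar$ operator on the fixed domain. The quotient $s^{-1}(0)/G$ is the space of stable maps. This last fact uses only the continuity and equivariance of $\lambda$.

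\subsection{The action of $\Gamma$}

Average the connection on $TM$. Replace $L$ by $\bigotimes_{\gamma\in\Gamma}\gamma^*L$, which is an equivariant line bundle with an invariant connection and a taming curvature form. Then $\Gamma$ acts on framed maps by composition, and this action commutes with $\mathcal G$.

The space $\mathcal G/G$ is complete, simply connected and nonpositively curved, so a finite collection of points in it has a center of mass. Restrict $\lambda$ to the intersection of the $\Gamma$-translates of its domain, and replace $\lambda(C,f)$ by the center of mass of the points $\lambda(C,\gamma\circ f)$. The new map is continuous, $\mathcal G$-equivariant and $\Gamma$-invariant. Now
\[\gamma(C,f,\eta,\theta):=(C,\gamma\circ f,\gamma_*\eta,\theta)\]
is an action on $T$ which commutes with $G$, lifts to $E$, and makes $s$ equivariant. It is fiberwise smooth because the fiberwise smooth structure is canonical.

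To add the marked point, pull everything back to the universal curve $\mathcal B_1\longrightarrow\mathcal B$, which is again a complex manifold. Identify a neighborhood of $y$ equivariantly with a ball in $T_yM$, and restrict to the open set where $f(z)$ lies in this neighborhood. Add $T_yM$ to $E$, and add $f(z)$ to $s$. Then $s^{-1}(0)/G$ is $\Mod$.

\subsection{Complex and smooth structures}

As in \cite{AMS1,AMS2}, the linear homotopy from $D_f$ to its complex linear part $D_f^\C$ gives $T^v$ a stable complex structure near $s^{-1}(0)$. This homotopy is canonical, so it commutes with $G\times\Gamma$. We obtain complex $G\times\Gamma$-bundles $Q^\pm$ with $T^v\oplus Q^-\cong Q^+$, so that $Q^+-Q^-=\ind D_f^\C+P$ along the zero set.

The bundle $T^v\oplus T\mathcal B_1$ is an equivariant vector bundle lift of the tangent microbundle of $T$. Shrink $T$ so that it has finitely many orbit types. Lashof's theorem \cite{La} states that, for any compact Lie group, such a lift is stably induced by an equivariant smooth structure on the product of $T$ with a representation; see \cite[Section 4]{AMS1} and \cite[Remark 1.2]{HS}. Apply it to the group $G\times\Gamma$. Add the same representation to $E$ with its tautological section, and give $E$ a smooth equivariant structure.

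Put
\[I^+=Q^+\oplus T\mathcal B_1,\qquad I^-=Q^-\oplus\lie_\C\oplus P\oplus H^1(\mathcal O_C)\oplus T_yM.\]
Writing $\lie_\C=\lie\oplus i\lie$ gives the isomorphism (\ref{stable}), so we have a $\Gamma$-chart.

\subsection{Fixed curves}

Let $f$ be as in Theorem \ref{chart theorem}. Its $G$-orbit in $T$ is free because $f$ has no automorphisms, and it is fixed pointwise by $\Gamma$. The space $T\mathcal B_1$ has a filtration with quotients
\[\lie_\C,\qquad H^1(\mathcal O_C),\qquad\Def(C,z),\]
given by varying the basis of sections, the line bundle $\mathcal O_C(1)$, and the marked curve. The group $\Gamma$ acts trivially on all three. Therefore
\[V_f=\ind D_f^\C+\Def(C,z)-T_yM=\ind\D_f^\C.\]
As $\D_f^\Gamma$ is invertible, the trivial character has multiplicity zero in $V_f$.

It remains to compute the local degree. It is a topological invariant, unchanged by stabilization, so we may compute it before smoothing. Near $f$ all domains are smooth, so the implicit function theorem gives $T$ a smooth structure in which $\eta$, $\theta$ and $f(z)$ are smooth. Near the orbit of $f$, choose a smooth $\mathcal G$-equivariant replacement for $\lambda$ which agrees with it at $f$; a local family of Hermitian metrics on $H^0(\mathcal O_C(1))$ provides one. The geodesic homotopy between the two maps stays equivariant and does not change $s^{-1}(0)/G$, so it does not change the degree.

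The derivative of $s$ on $T/G$ is now the finite dimensional reduction, using $P$, of the linearization of $(\lambda,\theta,\dbar f,f(z))$. Changing the basis of sections changes only $\lambda$, and changing $\mathcal O_C(1)$ changes only $\lambda$ and $\theta$. The linearization is therefore triangular for the above filtration. Its diagonal blocks are the standard isomorphism $\lie_\C/\lie\cong i\lie$, the identity of $H^1(\mathcal O_C)$, and $\D_f$.

Take invariant parts. The derivative is invertible on $(T/G)^\Gamma$, so $f$ is isolated in $\Mod^\Gamma$ and is nondegenerate. The relative orientation given by (\ref{stable}) was defined by deforming $D_f$ to $D_f^\C$. The first two blocks are constant during this deformation and respect the splitting used in (\ref{stable}), and the off diagonal blocks can be scaled to zero. The local degree is therefore $\sign\D_f^\Gamma$.
\stop

\begin{thebibliography}{99}
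\bibitem{AMS1} M. Abouzaid, M. McLean and I. Smith. Complex cobordism, Hamiltonian loops and global Kuranishi charts. arXiv:2110.14320.
\bibitem{AMS2} M. Abouzaid, M. McLean and I. Smith. Gromov--Witten invariants in complex and Morava-local $K$-theories. arXiv:2307.01883.
\bibitem{At} M. F. Atiyah. \emph{Elliptic operators and compact groups}. Lecture Notes in Math. 401, Springer, 1974.
\bibitem{AB} M. F. Atiyah and R. Bott. A Lefschetz fixed point formula for elliptic complexes II. \emph{Ann. of Math.} 88 (1968).
\bibitem{AS} M. F. Atiyah and G. B. Segal. The index of elliptic operators II. \emph{Ann. of Math.} 87 (1968).
\bibitem{BLM} E. Bao, T. Lawson and C. Y. Mak. Localization of Lagrangian Floer homology for $\Z_p$-actions. arXiv:2610.14468.
\bibitem{CK} W. Chen and S. Kwasik. Symplectic symmetries of 4-manifolds. \emph{Topology} 46 (2007).
\bibitem{CF} P. E. Conner and E. E. Floyd. \emph{Differentiable periodic maps}. Springer, 1964.
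\bibitem{El} Y. Eliashberg. Recent advances in symplectic flexibility. \emph{Bull. Amer. Math. Soc.} 52 (2015).
\bibitem{EM} Y. Eliashberg and E. Murphy. Making cobordisms symplectic. \emph{J. Amer. Math. Soc.} 36 (2023).
\bibitem{Gh} P. Ghosh. Gauge theory and symplectic structures. arXiv:2609.02699.
\bibitem{Gr} M. Gromov. \emph{Partial differential relations}. Springer, 1986.
\bibitem{HPT} B. Hajduk, K. Pawa\l owski and A. Tralle. Non-symplectic smooth circle actions on symplectic manifolds. \emph{Math. Slovaca} 62 (2012).
\bibitem{Hi} A. Hirschi. Properties of Gromov--Witten invariants defined via global Kuranishi charts. arXiv:2312.03625.
\bibitem{HS} A. Hirschi and M. Swaminathan. Global Kuranishi charts and a product formula in symplectic Gromov--Witten theory. arXiv:2212.11797.
\bibitem{KP} M. Kaluba and W. Politarczyk. Non-symplectic actions on complex projective spaces. \emph{J. Symplectic Geom.} 10 (2012).
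\bibitem{Kr} M. Kreck. Surgery and duality. \emph{Ann. of Math.} 149 (1999).
\bibitem{La} R. Lashof. Stable $G$-smoothing. In \emph{Algebraic topology, Waterloo 1978}, Lecture Notes in Math. 741, Springer, 1979.
\bibitem{LM} H. B. Lawson and M.-L. Michelsohn. \emph{Spin geometry}. Princeton University Press, 1989.
\bibitem{MS} D. McDuff and D. Salamon. \emph{Introduction to symplectic topology}, third edition. Oxford University Press, 2017.
\bibitem{RT} Y. Ruan and G. Tian. A mathematical theory of quantum cohomology. \emph{J. Differential Geom.} 42 (1995).
\bibitem{SS} P. Seidel and I. Smith. Localization for involutions in Floer cohomology. \emph{Geom. Funct. Anal.} 20 (2010).
\bibitem{Sw} M. Swaminathan. Rel-$C^\infty$ structures on Gromov--Witten moduli spaces. \emph{J. Symplectic Geom.} 19 (2021).
\bibitem{Ta} C. H. Taubes. The Seiberg--Witten invariants and symplectic forms. \emph{Math. Res. Lett.} 1 (1994).
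\bibitem{Wa} C. T. C. Wall. Classification problems in differential topology V. On certain 6-manifolds. \emph{Invent. Math.} 1 (1966).
\end{thebibliography}

\end{document}
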